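# Multi-Access Coded Caching Within a Factor of Two of the Information-Theoretic Optimum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $(K,L,M,N)$ multi-access coded caching (MACC) system of Hachem *et al.*, in which each of $K$ users reads $L$ cyclically consecutive cache nodes. Wan, Wei, Cheng and Caire recently found the optimal load of the cyclically $L$-separated placement, and showed that it is within a factor of two of the best uncoded placement. We remove the restriction on the placement. First, we extend their memory-load points to a larger family, using coded placement and an explicit polynomial delivery. Second, we prove a converse bound for arbitrary placements. The two are within a factor of $2$ for $N\ge K$ and of $17/8$ for every $N$, whereas the previously known gap grows linearly with $L$. Third, for $N\ge K$ and $M\ge N/K$, a different scheme meets the converse up to a factor $1+O(\sqrt{1-LM/N})$, uniformly in $K$ and $L$. At large memory it asymptotically halves the load of the $L$-separated placement. Finally, we show that this placement is not optimal even among uncoded placements.

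## I. Introduction

Coded caching [2] uses content stored before the demands are known to make one broadcast packet useful to many users. Hachem *et al.* [3] proposed a multi-access version for networks in which a user can reach several access points. A server holds $N$ files, each of $K$ cache nodes stores the equivalent of $M$ files, and each of $K$ users reads $L$ cyclically consecutive nodes. The problem is to minimize the worst-case broadcast load.

### A. Case $L=1$

For $L=1$, the Maddah-Ali–Niesen (MN) scheme [2] has load $(K-t)/(t+1)$ at $M=Nt/K$. The optimum under uncoded placement was found in [4], [5]. For arbitrary placement, Yu *et al.* [6] determined the optimal load within a factor of $2.00884$, and within a factor of $2$ when $N\ge K(K+1)/2$.

### B. General case $L>1$

For arbitrary placement, Hachem *et al.* [3] obtained a multiplicative gap of order $L$. Namboodiri and Rajan [7] strengthened their converse. The load $1/K$ at $M=N(K-1)/(KL)$ was shown to be achievable and optimal when $L\mid K-1$ [8] and when $L=K-2$ [9]. A coded placement for small memory appears in [10]. To our knowledge, no gap independent of $L$ has been proved for general parameters.

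For uncoded placement, Reddy and Karamchandani [11] proved a gap of $2$ when $L\ge K/2$, and better schemes followed [12], [13]. The closest work is that of Wan, Wei, Cheng and Caire [1], who assume $N\ge K$. They introduced a determinant-based interference alignment that is exactly optimal for the cyclically $L$-separated placement. They also proved that it is within a factor of $2$ of the best uncoded placement for every $L$.

### C. Motivation and Contributions

Two questions remain after [1]. Is the $L$-separated placement the best uncoded one? How far is its load from the optimum over all placements? Our contributions are as follows.

- We extend the load formula of [1] from $q+tL=K$ to all $q+tL\le K$ (Theorem 1). The delivery is a polynomial form of the alignment of [1]. The placement uses an encoder that Fang *et al.* [14] devised for secure caching.
- We extend the first converse bound of [6] to every $L$ (Theorem 2). We then determine the optimal load within a factor of $2$ for $N\ge K$, and within $17/8$ for all parameters (Theorem 3).
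- We give a second scheme, which is asymptotically optimal at large memory (Theorem 4).
- We answer the first question in the negative (Theorem 5).

### D. Organization and Notation

Section II gives the model and Section III the results. Section IV proves the converse, and Sections V and VI describe the two schemes. Section VII concludes. The remaining proofs are in the appendices.

*Notation:* We write $[a]=\{1,\dots,a\}$ and $(z)^+=\max\{z,0\}$. User and cache indices are taken modulo $K$. An *arc* is a set of cyclically consecutive users. Let
$$T(z)=\sum_{i\ge0}(z-i)^+ .$$
This function equals $z(z+1)/2$ at nonnegative integers and is linear between them. For $z>0$, $T(z)/z$ is nondecreasing. Moreover, $T(z)/z^2$ is nonincreasing, because $T(z)=(i+1)(z-i/2)$ on $[i,i+1]$ gives $zT'(z)\le 2T(z)$.

We also use the standard fact that a nonzero polynomial over $\mathbb F$, of degree less than $|\mathbb F|$ in each variable, takes a nonzero value.

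## II. System Model

### A. The cyclical MACC system

The files $W_1,\dots,W_N$ are independent and consist of $B$ uniform bits each. We assume $1\le L\le K$, but no relation between $N$ and $K$.

- **Placement phase.** Cache node $c$ stores $Z_c$, an arbitrary function of the library with at most $MB$ bits. The placement is *uncoded* if every $Z_c$ is a set of file bits.
- **Delivery phase.** For a demand vector $\mathbf d\in[N]^K$, the server broadcasts a function $X_{\mathbf d}$ of the library with at most $RB$ bits. User $k$ must recover $W_{d_k}$ from $X_{\mathbf d}$ and $Z_k,\dots,Z_{k+L-1}$.

As usual, $B$ is large and limits of achievable pairs $(M,R)$ count as achievable. Let $R^\star$ be the least achievable load. It vanishes at $M=N/L$, so we take $0\le M\le N/L$ and put
$$\gamma=M/N,\qquad f=1-L\gamma,\qquad J=\min\{N,K\}.$$

### B. The cyclically $L$-separated placement and longer arcs

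The placement studied in [1] divides each file equally among all sets of $t$ nodes whose pairwise cyclic distances are at least $L$. Each part is then known to $t$ disjoint arcs of exactly $L$ users, and is missed by $q=K-tL$ users. For $N\ge K$, its optimal load is [1, Thm. 1]
$$R_{\rm cyc}=\frac{q(q+t)}{K(t+1)}\qquad\text{at }\gamma=t/K. \tag{1}$$

Coding allows longer arcs at proportional cost. The next lemma is due to Fang *et al.* [14, Thm. 1], who give an explicit encoder in characteristic greater than $K$. We include a short proof of the form we need.

**Lemma 1.** Let $L\le\ell\le K$, let $|\mathbb F|>L$, and let $v_1,\dots,v_K$ be packets of equal size. There is an $\mathbb F$-linear placement of $\ell/L$ packets per node from which every user $k$ recovers $v_k,\dots,v_{k+\ell-1}$. Thus each packet is known to an arc of length $\ell$.

*Proof.* Split each packet into $L$ symbols. Node $c$ stores $\ell$ linear combinations of the symbols of $v_c,\dots,v_{c+\ell-L}$, with indeterminate coefficients. User $k$ then has $\ell L$ equations in the $\ell L$ symbols of $v_k,\dots,v_{k+\ell-1}$. Number these symbols in order, starting from $0$.

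For $0\le i<L$, the symbols $i\ell,\dots,(i+1)\ell-1$ lie in packets available to node $k+i$, since $iL\le i\ell$ and $(i+1)\ell\le(i+\ell-L+1)L$. Letting node $k+i$ store exactly these symbols shows that the determinant of user $k$ is a nonzero polynomial. Each coefficient occurs in $L$ of the $K$ determinants, with degree at most one in each. Their product therefore takes a nonzero value. ∎

## III. Main Results and Performance Analysis

**Theorem 1** *(Achievable points).* For all integers $t\ge1$ and $q\ge0$ with $q+tL\le K$, the pair
$$(M,R)=\left(\frac{N(K-q)}{KL},\ \frac{q(q+t)}{K(t+1)}\right) \tag{2}$$
is achievable by a linear scheme over any field with more than $K$ elements.

Let $\bar R$ be the lower convex envelope of the points (2) and the trivial point $(0,J)$. Memory sharing gives $R^\star\le\bar R$.

**Theorem 2** *(Converse for arbitrary placement).* Let $c_k=\min\{L+k-1,K\}$, and let $(M,R)$ be achievable.

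(a) If $s\in[J]$ and $c_1+\dots+c_s\le LN$, then $R\ge\sum_{k=1}^s(1-c_k\gamma)$.

(b) The pair $(M,R)$ is coordinatewise at least a convex combination of $(0,J)$ and the points
$$(M_{n,x},R_{n,x})=\left(\frac{N-x}{n},\ x+\frac{T(n-L-x)}{n}\right). \tag{3}$$
Here $n,x$ range over the integers with $L\le n\le K$ and $0\le x<J$ such that $x\le n-L$ or $n=K$.

For $L=1$, part (b) is the bound of [6, Thm. 2]. Comparing Theorems 1 and 2 gives our main result, proved in Appendix A.

**Theorem 3** *(Order optimality for arbitrary placement).* For all $K$, $L$ and $M$,
$$R^\star\le\bar R\le 2R^\star\quad\text{if }N\ge K,\qquad\qquad R^\star\le\bar R\le\tfrac{17}{8}R^\star\quad\text{for every }N.$$

At large memory the gap can be closed asymptotically. Define
$$\Phi(\gamma)=\sum_{i\ge0}\bigl(1-(L+i)\gamma\bigr)^+=\gamma\,T(f/\gamma).$$
For integers $t\geq 1$, $\Phi(t/K)$ is the converse value $\Phi_t$ that [1] proves for uncoded placement.

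**Theorem 4** *(Asymptotically exact tradeoff).* Let $N\ge K$, $M\ge N/K$ and $0<f\le1/100$, and put $b=\lfloor f^{-1/2}\rfloor$. Then
$$\Phi(\gamma)\le R^\star\le\frac{(1+1/b)^6}{1-5/b}\,\Phi(\gamma).$$
Hence $R^\star=(1+O(\sqrt f))\,\Phi(\gamma)$, with an absolute implied constant.

The two extreme segments of the tradeoff can be found exactly, as shown in Appendix B.

**Corollary 1** *(Exact memory segments).*

(i) If $L<K$ and $M\ge N(K-1)/(KL)$, then $R^\star=1-LM/N$.

(ii) If $LN\ge K^2-T(K-L)$ and $M\le N/K$, then $R^\star=K-\gamma\bigl(K^2-T(K-L)\bigr)$.

Part (i) extends [8], [9] to every $L<K$. Part (ii) shows that, for large $N$, the first segment in [1, Cor. 1] is optimal among all placements.

Finally, (1) can be improved without coding the placement. The proof is in Appendix C.

**Theorem 5** *(A better uncoded placement).* Let $q\ge8$, $L>1$, $L\equiv1\pmod{q+2}$ and $K=2L+q$. At $M=2N/K$, an uncoded placement achieves the load
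$$\frac{q(q+2)}{3K}-\frac{q^2-7q-6}{3K(q-1)}<R_{\rm cyc}.$$

### A. Theoretical Comparisons

We compare with [1] for $N\ge K$.

- **Between the points (1).** Memory sharing among these points and $(N/L,0)$ is not order optimal. For $K=2L-1$ with $L\geq 2$, it has load $L/(2K)$ at $M=N(K-1)/(KL)$. By Corollary 1 the optimum there is $1/K$. The additional points of Theorem 1 remove this loss.
- **At the points (1).** If $t\mid q$, then $R_{\rm cyc}=\frac{2t}{t+1}\Phi(t/K)$. By Theorem 4, $R_{\rm cyc}/R^\star\to2$ along such points as $t\to\infty$ and $q/K\to0$. One example is $q=t$ with $t,L\to\infty$.

### B. Numerical Comparisons

The table assumes $N\ge K$. The loads of [1] include memory sharing with $(N/L,0)$.

| $(K,L,\gamma)$ | Load in [1] | Load here | Obtained from | Converse, Thm. 2(a) |
|---|---|---|---|---|
| $(5,2,3/10)$ | $7/10$ | $3/5$ | Theorem 1 | $1/2$ |
| $(19,10,13/190)$ | $30/19$ | $21/19$ | Theorem 1 | $17/19$ |
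| $(19,10,9/95)$ | $5/19$ | $1/19$ | Theorem 1 | $1/19$ |
| $(96,8,11/96)$ | $19/144$ | $1/9$ | Lemma 3, $(w,D,h)=(1,4,3)$ | $1/12$ |
| $(30,11,1/15)$ | $8/9$ | $31/35$ | Theorem 5 | $2/3$ |

## IV. Proof of Theorem 2: Converse Bound Under Arbitrary Placement

We follow the argument of [6], replacing averages over all sets of caches by averages over sliding windows, as in [3], [7]. Let $\sigma$ be a uniform cyclic shift and $\pi$ an independent uniform permutation of the files. For $0\le i\le K$ and $0\le j\le N$, define
$$g(i,j)=\frac1B\,\mathbb E_{\sigma,\pi}\,H\bigl(Z_{\sigma+1},\dots,Z_{\sigma+i}\mid W_{\pi(1)},\dots,W_{\pi(j)}\bigr).$$

This function has two properties.

1. The increment $g(i,j)-g(i-1,j)$ is the average conditional entropy of one node given its $i-1$ predecessors and $j$ files. It is nonincreasing in $i$, and so is $g(i,j)/i$.
2. The decrement $g(i,j-1)-g(i,j)$ equals one minus the normalized average conditional entropy of a file given $i$ consecutive nodes and $j-1$ other files. It lies in $[0,1]$ and is nondecreasing in $j$.

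For $k\in[J]$, put
$$u_k=\frac{g(c_k,k-1)}{c_k},\qquad b_k=\frac{g(c_k,k-1)-g(c_k,k)}{c_k}.$$
Then $u_1\le M$ and $0\le c_kb_k\le1$. Property 1 gives $u_{k+1}\le u_k-b_k$, and Property 2 gives $u_k\ge(N-k+1)b_k$. Hence
$$M\ge\sum_{j<k}b_j+(N-k+1)b_k .$$
Fix $s\in[J]$, and apply this at an index attaining $\beta_s=\max_{k\le s}b_k$. We obtain
$$M\ge\sum_{k\le s}b_k+(N-s)\beta_s. \tag{4}$$

Next, let user $\sigma+k$ request file $\pi(k)$ for each $k\in[J]$, and let $X$ be the broadcast. Put
$$Y_k=(Z_{\sigma+1},\dots,Z_{\sigma+c_k},W_{\pi(1)},\dots,W_{\pi(k-1)}).$$
Since $X$ and $Y_k$ determine $W_{\pi(k)}$,
$$H(X\mid Y_k)\ge H(W_{\pi(k)}\mid Y_k)+H(X\mid Y_{k+1}).$$
Summing over $k\le s$ and averaging gives
$$R\ge\sum_{k\le s}(1-c_kb_k). \tag{5}$$

*Part (a).* Let $C=c_1+\dots+c_s$. By hypothesis $c_k\ge L\ge C/N$, so (4) yields
$$\sum_{k\le s}c_kb_k=C\beta_s-\sum_{k\le s}c_k(\beta_s-b_k)\le\frac CN\Bigl(N\beta_s-\sum_{k\le s}(\beta_s-b_k)\Bigr)\le C\gamma .$$
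Substituting into (5) proves (a).

*Part (b).* Let $\beta=\max_{k\le J}b_k$. If $\beta=0$, then (5) gives $R\ge J$. Otherwise, let $s$ be the largest index in $[J]$ with $c_s\beta\le1$. Because $c_kb_k\le1$, the maximum is attained at some $k\le s$, so $\beta_s=\beta$.

Sort $b_1,\dots,b_s$ increasingly. This preserves (4), and it preserves (5) because $c_k$ is nondecreasing. The sorted vector is a convex combination of the vectors consisting of $x$ zeros followed by $s-x$ entries $\beta$, for $0\le x<s$. Thus $(M,R)$ dominates a convex combination of the points
$$P_x(\beta)=\Bigl((N-x)\beta,\ x+\sum_{k=x+1}^s(1-c_k\beta)\Bigr).$$

Each $P_x$ is affine in $\beta$. The value $\beta$ lies in $[1/c_{s+1},1/c_s]$ if $s<J$, and in $[0,1/c_J]$ if $s=J$. In the latter case $P_x(0)=(0,J)$.

Every other endpoint has the form $1/n$ with $c_s\le n\le\min\{L+s,K\}$. The nonzero terms of the sum are then those with $k\le n-L$, so $P_x(1/n)$ is the point (3). If $n<K$, then $c_s=L+s-1\le n$, and hence $x\le n-L$. This proves (b). ∎

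## V. Proof of Theorem 1: Polynomial Scheme

For $q=0$, apply Lemma 1 with $\ell=K$ to each file. From now on, let $q\ge1$ and $|\mathbb F|>K$.

### A. General Scheme

**1) Placement phase.** Fix integers $\ell_1,\dots,\ell_t\ge L$ with sum $K-q$. A *label* $\omega$ is a choice of disjoint arcs $I_1,\dots,I_t$ of these lengths, in this cyclic order. Let $S_\omega$ be the set of the $q$ uncovered users.

A label is specified by the start of $I_1$ and the number of uncovered users after each arc. There are therefore
$$F=K\binom{q+t-1}{t-1}$$
labels, forming $F/K$ rotation orbits of size $K$. Split file $n$ into $F$ packets $W_{n,\omega}$.

For each file, each orbit and each $i\in[t]$, use Lemma 1 to make $W_{n,\omega}$ known to the arc $I_i$ of $\omega$. Each node stores $(F/K)(K-q)/L$ packets per file, which is the memory in (2). Every user outside $S_\omega$ knows $W_{n,\omega}$ for all $n$.

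**2) Delivery phase.** Choose distinct $\alpha_1,\dots,\alpha_K\in\mathbb F$. For $k\in S_\omega$, let
$$Q_{k,\omega}(x)=\prod_{j\in S_\omega\setminus\{k\}}(x-\alpha_j).$$
With vectors $\mathbf y_\omega\in\mathbb F^t$ to be chosen below, the server sends
$$\mathbf X(x_0,\dots,x_t)=\sum_\omega\sum_{k\in S_\omega}W_{d_k,\omega}\,\mathbf y_\omega\prod_{i=0}^tQ_{k,\omega}(x_i). \tag{6}$$
Each of its $t$ components is a symmetric polynomial in $t+1$ variables, of degree at most $q-1$ in each. Such a polynomial is determined by $\binom{q+t}{t+1}$ coefficients. The load is
$$\frac{t}{F}\binom{q+t}{t+1}=\frac{q(q+t)}{K(t+1)}.$$

**3) Decoding process.** User $k$ subtracts the terms with $k\notin S_\omega$ and sets $x_0=\alpha_k$. Every remaining term intended for another user vanishes, because it contains the factor $x_0-\alpha_k$. What is left is
$$\sum_{\omega:\,k\in S_\omega}Q_{k,\omega}(\alpha_k)\,W_{d_k,\omega}\,\mathbf y_\omega P_{k,\omega},\qquad P_{k,\omega}=\prod_{i=1}^tQ_{k,\omega}(x_i).$$
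Since $Q_{k,\omega}(\alpha_k)\ne0$, the user can decode if the vectors $\mathbf y_\omega P_{k,\omega}$ are linearly independent.

Let $\mathcal E_{k,r}$ be the set of labels with $k\in S_\omega$ for which $I_r$ is the first arc after $k$.

**Lemma 2.** The polynomials $P_{k,\omega}$, $\omega\in\mathcal E_{k,r}$, are linearly independent.

*Proof.* List the users in order, beginning after $k$. All labels in $\mathcal E_{k,r}$ have the same sequence of arc lengths in this order. A label $\omega$ is thus determined by the starting points $p_1<\dots<p_t$ of its arcs.

Let $\omega'\in\mathcal E_{k,r}$ have starting points $p'_i$. The value $P_{k,\omega'}(\alpha_{p_1},\dots,\alpha_{p_t})$ is nonzero exactly when the arcs of $\omega'$ cover all the $p_i$. In particular, it is nonzero for $\omega'=\omega$.

Whenever it is nonzero, we claim that $p'_i\le p_i$ for all $i$. For $i=1$ this holds because $p_1$ is covered. If $p'_i\le p_i$, then the $i$th arc of $\omega'$ ends no later than that of $\omega$, and hence before $p_{i+1}$. A later arc of $\omega'$ must cover $p_{i+1}$, so $p'_{i+1}\le p_{i+1}$.

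In lexicographic order, the evaluation matrix is therefore triangular with nonzero diagonal. ∎

For a fixed user $k$, take $\mathbf y_\omega$ to be the $r$th unit vector on $\mathcal E_{k,r}$. By Lemma 2, the vectors $\mathbf y_\omega P_{k,\omega}$ are then independent. Hence some maximal minor of their coefficient matrix is a nonzero polynomial in the entries of the $\mathbf y_\omega$.

Each entry occurs in at most $q$ of these $K$ minors, with degree at most one in each. As $|\mathbb F|>q$, a single choice of the $\mathbf y_\omega$ serves all users. ∎

**Remark 1.** If $q+tL=K$, all arcs have length $L$ and need not be numbered. Lemma 2 then applies to all the packets a user misses, and one polynomial suffices. By the dual Cauchy identity, this polynomial is the broadcast of [1] with a Vandermonde generating matrix, up to scaling. So (1) is attained explicitly over any field with at least $K$ elements.

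### B. An Example with $K=N=5$, $L=2$, $q=2$, and $t=1$

Split each file into packets $v_1,\dots,v_5$, and each $v_j$ into halves $v'_j,v''_j$. Node $c$ stores $v'_c$, $v''_{c+1}$ and $v''_c+v'_{c+1}$ for every file, so $\gamma=3/10$. From its two nodes, user $k$ obtains $v_k,v_{k+1},v_{k+2}$.

Packet $j$ is missed by users $j+1$ and $j+2$. Take all $\mathbf y_\omega=1$. The polynomial (6) is a combination of $1$, $x_0+x_1$ and $x_0x_1$, so the load is $3/5$. After removing the known terms and setting $x_0=\alpha_k$, user $k$ holds
$$(\alpha_k-\alpha_{k+1})(x_1-\alpha_{k+1})W_{d_k,k-1}+(\alpha_k-\alpha_{k-1})(x_1-\alpha_{k-1})W_{d_k,k-2}.$$
Evaluating at $x_1=\alpha_{k-1}$ and $x_1=\alpha_{k+1}$ gives its two missing packets.

## VI. Proof of Theorem 4: Asymptotically Optimal Scheme

In the $L$-separated placement, the runs of users who miss a packet have widely varying lengths. The next scheme gives all these runs the same length and varies only their positions. It combines an MDS code with the zero-sum indexing used in the arrays of Yan *et al.* [15], and with the pairwise MN transmissions.

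### A. Construction

**Lemma 3.** Let $w\ge1$, $D\ge3w-1$ and $h\ge2$ be integers with $(h-1)D\ge L$ and $hD\le K$. Put $m=\lfloor K/D\rfloor$. Then the load
$$R=\frac{T(w)}{h(D-3w+2)}\qquad\text{is achievable at}\qquad f=\frac{mw}{hK}.$$

*Proof.* Split each file into $K$ equal parts, one for each rotation of the users. We describe the scheme for one rotation. The others are its rotated copies, and are delivered separately.

**Placement phase.** For $j\in[m]$, *cell* $j$ consists of the users $(j-1)D+1,\dots,jD$. Put $A=D-w+1$. For $0\le a<A$, *window* $a$ of cell $j$ consists of the $w$ users following $(j-1)D+a$.

A *label* is a vector $\mathbf a\in\{0,\dots,A-1\}^m$ whose coordinate sum, reduced modulo $A$, lies in $[w,A-w]$. It selects window $a_j$ in each cell $j$. There are $(D-3w+2)A^{m-1}$ labels.

Give each label a subfile of $h$ packets, and encode it into $m$ packets by an $[m,h]$ MDS code. Using Lemma 1 across the $K$ rotations, make coded packet $j$ known to the arc lying strictly between the selected windows of cells $j$ and $j+h$. Cell indices are taken modulo $m$. This arc contains $h-1$ whole cells, so its length is at least $L$.

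A user outside the selected windows lies in $h$ of these arcs and knows the whole subfile. A user in the selected window of cell $j$ lies in $h-1$ of them and needs only coded packet $j$. The total arc length is $hK-mw$, so $L\gamma=1-mw/(hK)$.

**Delivery phase.** A *request* is a pair $(k,\mathbf a)$ with $k$ in window $a_j$ of some cell $j$. It asks for coded packet $j$ of subfile $\mathbf a$ of $W_{d_k}$. Assign two indices to it:

- the vector $\mathbf z$ obtained from $\mathbf a$ by changing coordinate $j$ so that the sum becomes $0$ modulo $A$;
- the unordered pair formed by $k\bmod(w+1)$ and the one residue modulo $w+1$ that is absent from window $a_j$.

For each $\mathbf z$ and each pair, the server sends the sum of the packets requested with these indices. This takes $A^{m-1}T(w)$ packets, which gives the stated load.

**Decoding process.** Suppose that $(k,\mathbf a)$ and $(k',\mathbf a')$ have the same indices, that $k$ is in cell $j$, and that $k$ cannot compute the second packet. Then $k$ lies in window $a'_j$. We show that the two requests coincide.

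The condition on labels gives $|a_j-z_j|\ge w$, so $k$ is not in window $z_j$. Thus $a'_j\ne z_j$, which forces $k'$ to be in cell $j$.

Both $k$ and $k'$ now lie in window $a'_j$, and the residue of $k$ is not the one absent from it. Equality of the pairs therefore gives $k'=k$ and $a'_j\equiv a_j\pmod{w+1}$. Both windows contain $k$, so $a'_j=a_j$. All other coordinates of $\mathbf a$ and $\mathbf a'$ agree with $\mathbf z$, so $\mathbf a'=\mathbf a$.

Each user can thus cancel every other term in the sums it needs. ∎

### B. Choice of Parameters

Put
$$\Lambda=\max\{L,1/f\},\qquad \rho=1+1/b,\qquad h=b+1,\qquad D=\lceil\Lambda/b\rceil .$$
Then $b\ge10$, $\Lambda\ge b^2$, $D\ge b$, and $\Lambda\le(h-1)D\le hD\le\rho^2\Lambda$. Since $f\Lambda\le\max\{f/\gamma,1\}$, and $T(z)/z$ is nondecreasing and equals $1$ on $(0,1]$,
$$T(f\Lambda)/\Lambda\le\Phi(\gamma). \tag{7}$$

*Suppose $hD>K$.* Apply Theorem 1 with $t=1$ and the two integers $q$ nearest to $fK$. They are admissible because $\gamma\ge1/K$ gives $fK\le K-L$. Memory sharing yields the load
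$$\frac{T(fK)}K\le\frac{T(\rho^2f\Lambda)}{\rho^2\Lambda}\le\rho^2\,\frac{T(f\Lambda)}{\Lambda}.$$

*Suppose $hD\le K$.* Then $m\ge(K/D)(1-1/h)=K/(\rho D)$. Hence $y=fhK/m$ satisfies
$$y\le\rho^3f\Lambda\le\rho^3D/b .$$
For $w\in\{\lfloor y\rfloor,\lceil y\rceil\}$, the inequality $3\rho^3+1<5$ gives
$$D-3w+2\ge D-3y-1\ge D(1-5/b)>0 .$$
Lemma 3 therefore applies, with $w=0$ standing for the zero-load point. Memory sharing between these two values of $w$ gives load at most
$$\frac{T(y)}{\Lambda(1-5/b)}\le\frac{\rho^6}{1-5/b}\cdot\frac{T(f\Lambda)}{\Lambda}.$$
In both cases, (7) gives the upper bound of Theorem 4.

For the lower bound, take $s=\lceil f/\gamma\rceil$. We have $s\le K-L$ because $\gamma\ge1/K$, and $s\le L$ because $f\le1/2$. Therefore
$$\sum_{k\le s}c_k=Ls+\binom s2\le L(s+L)\le LN,$$
and Theorem 2(a) gives $R^\star\ge\Phi(\gamma)$. ∎

## VII. Conclusion

We determined the optimal load of the cyclical MACC system, with no restriction on the placement, within a factor of $2$ for $N\ge K$ and of $17/8$ in general. We also determined it asymptotically at large memory, where the $L$-separated placement can lose a factor approaching two.

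We have not found the exact tradeoff at intermediate memory, for either arbitrary or uncoded placement. Theorem 5 shows that (1) is not the answer in the uncoded case. For $N<K$, our constant is larger than the $2.00884$ known for $L=1$, which relies on a delivery that exploits repeated demands [5]. Finding such a delivery for general $L$ remains open.

## Appendix A: Proof of Theorem 3

The function $\bar R$ is convex and nonincreasing, and it equals $J$ at $M=0$. By Theorem 2(b), it suffices to compare $\bar R$ with $R_{n,x}$ at each point (3), where
$$\gamma=\frac{1-x/N}{n}.$$
For $N\ge K$, the load $R_{n,x}$, the range of $(n,x)$, and $\bar R$ as a function of $\gamma$ do not depend on $N$. Meanwhile $\gamma$ is nondecreasing in $N$. We may therefore assume $N\le K$.

Put $\tau=K\gamma$, $\lambda=2L-1$ and $\mu=L(L-1)$. Always $R_{n,x}\ge\max\{x,R_{n,0}\}$. For $x\le n-L$, expanding (3) gives
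$$2R_{n,x}=n-\lambda+\frac{x^2+\lambda x+\mu}{n}. \tag{8}$$

We first show that, for every $\gamma\in[1/K,1/L]$,
$$\bar R\le G(\gamma):=f+\frac{f^2}{\gamma}=\frac1\gamma-\lambda+\mu\gamma. \tag{9}$$
Take $t=\lfloor\tau\rfloor$ and $\bar q=Kf\le K-tL$. Share memory between $q=\lfloor\bar q\rfloor$ and $q=\lceil\bar q\rceil$ in Theorem 1. The average of $q^2$ is at most $\bar q^2+\bar q$, so the load is at most $f\bigl(1+\bar q/(t+1)\bigr)\le G(\gamma)$.

**Case 1: $\tau\le1$, and either $n=K$ or $N>K-L$.** Put $e=K-n$. Sharing memory between $(0,N)$ and the point $(q,t)=(K-L,1)$ gives
$$\bar R\le(1-\tau)N+\tau R_{K,0},\qquad\text{where}\quad(1-\tau)N=x-\frac{e\tau N}{K}.$$
By (8),
$$R_{K,0}-R_{n,0}=\frac e2\Bigl(1-\frac{\mu}{Kn}\Bigr)\le\frac e2\Bigl(1-\frac{\mu}{K^2}\Bigr)\le\frac{e\,(2(K-L)+1)}{2K}\le\frac{eN}{K}.$$
Hence $\bar R\le x+\tau R_{n,0}\le2R_{n,x}$.

This case includes every point with $n=K$, so (8) holds in the remaining cases.

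**Case 2: $\tau>1$ and $N=K$.** Here $K=n\tau+x$, so $1/\gamma=n+x/\tau$. If $x=0$ or $n\le\tau(x+\lambda)$, then (8), (9) and $\gamma\le1/n$ give $\bar R\le2R_{n,x}$.

Otherwise, $x\ge1$ and $x+\lambda<n/\tau$. It follows that $2L\tau<n\le K$. Write $\tau=t+\theta$ with $t=\lfloor\tau\rfloor\ge1$, so that $(t+1)L\le K$. For $j\in\{t,t+1\}$, Theorem 1 with $q=K-jL$ has memory ratio $j/K$ and load
$$\frac{K+\lambda}{j+1}-\lambda+\frac\mu K\Bigl(j-1+\frac1{j+1}\Bigr)\le\frac{K+\lambda}{j+1}-\lambda+\frac{\mu j}{K}.$$
Memory sharing gives
$$\bar R\le(K+\lambda)\,\frac{t+2-\theta}{(t+1)(t+2)}-\lambda+\mu\gamma .$$
Since $1/\tau\le1/(1+\theta)\le1-\theta/2$, we have $K+\lambda<n(\tau+1/\tau)\le n(t+1+\theta/2)$. Moreover,
$$(t+1+\theta/2)(t+2-\theta)=(t+1)(t+2)-\theta(t+\theta)/2 .$$
Thus $\bar R\le n-\lambda+\mu/n\le2R_{n,x}$.

Cases 1 and 2 prove the theorem for $N\ge K$.

**Case 3: $N<K$, and either $\tau>1$ or $N\le K-L$.** Put
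$$a=\min\Bigl\{\frac{N+\lambda}2,\frac1\gamma\Bigr\},\qquad N'=2a-\lambda,\qquad x'=\frac{xN'}{N}.$$
Then $L\le a\le K$, $1\le N'\le N$, $x'\le x$ and $\gamma=(1-x'/N')/n$. We claim that
$$\bar R\le\Gamma:=N'-\gamma(a^2-\mu).$$
If $a=1/\gamma$, this is (9). Otherwise $N'=N$, and the claim follows by sharing memory between $(0,N)$ and the bound (9) at memory ratio $1/a$.

Define $r$ by the right side of (8) with $x'$ in place of $x$:
$$2r=n-\lambda+\frac{x'^2+\lambda x'+\mu}{n}.$$
Then $r\le R_{n,x}$ and $2nr\ge(n-L)^2+x'^2$. Using $\lambda^2=4\mu+1$, we get
$$\frac{a^2-\mu}{N'}-\lambda=\frac{2a-3\lambda+1/N'}{4}\le\frac{a-L}{2}.$$
Consequently,
$$\begin{aligned}
n(\Gamma-2r)&=-(a-n)^2+x'\Bigl(\frac{a^2-\mu}{N'}-\lambda\Bigr)-x'^2\\
&\le\Bigl[\frac{x'(a-n)}2-(a-n)^2\Bigr]+\Bigl[\frac{x'(n-L)}2-x'^2\Bigr]\\
&\le\frac{x'^2+(n-L)^2}{16}\le\frac{nr}{8}.
\end{aligned}$$
Hence $\bar R\le\frac{17}{8}R_{n,x}$. ∎

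## Appendix B: Proof of Corollary 1

For (i), share memory between $(q,t)=(1,1)$ and $(q,t)=(0,1)$ in Theorem 1. The resulting load is $f$, which matches Theorem 2(a) with $s=1$.

For (ii), note that $c_1+\dots+c_K=K^2-T(K-L)$ and $c_k\ge L$. The hypothesis therefore implies $N\ge K$, and Theorem 2(a) applies with $s=K$. Its bound is the line through $(0,K)$ and the point $(q,t)=(K-L,1)$ of Theorem 1. ∎

## Appendix C: Proof of Theorem 5

**Placement phase.** Divide each file equally among the pairs of nodes whose two cyclic gaps both exceed $L$. There are $K(q-1)/2$ such pairs, and each node belongs to $q-1$ of them, so $M=2N/K$.

Identify a pair with the set $S$ of users who miss its packet. This set consists of two nonempty runs of total length $q$, separated by two arcs of length $L$. Each user lies in $\binom q2$ of these sets. A *request* is a pair $(k,S)$ with $k\in S$.

**Delivery phase.** We use the local coloring method of Shanmugam *et al.* [16]. We color the requests so that
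$$\text{if $(k,S)$ and $(k',S')$ have the same color and $k\in S'$, then $(k,S)=(k',S')$.} \tag{10}$$
Suppose that, for each user $j$, at most $\Delta$ colors occur on the requests $(k,S)$ with $j\in S$. The server adds the packets of each color and sends $\Delta$ MDS combinations of these sums. Each user can compute all but $\Delta$ of the sums, and so recovers the rest. It then decodes by (10).

We use three disjoint sets of colors.

1. *User $k$ is interior to its run.* Let $\phi$ be reduction modulo $q+2$, which is well defined because $q+2$ divides $K$. Since $L\equiv1$, the map $\phi$ is injective on $S$ and skips one residue at each arc. Use the color $\phi(S\setminus\{k\})$.

   In (10), $\phi(k)$ is not in the color, so $k=k'$ and $\phi(S)=\phi(S')$. These data determine $S$: the member after $i\in S$ is $i+1$ if $\phi(i)+1\in\phi(S)$, and $i+L+1$ otherwise.

   Each color omits three pairwise nonadjacent residues. There are therefore at most $(q+2)(q-2)(q-3)/6$ colors of this kind.

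2. *User $k$ is an end of a run of length at least two.* Slide the adjacent arc by one step, so that it covers $k$. The uncovered users form another set $S^*$ of the placement, which we use as the color.

   We have $S\setminus\{k\}\subset S^*$ and $k\notin S^*$, so $k=k'$ in (10). Since $L\ge2$, the user $k$ and the set $S^*$ determine the slide, and hence $S$.

   Exactly $K$ sets contain a run of length one. The number of requests of this kind is thus $4\cdot K(q-1)/2-2K$, or $2q-4$ per user. Any other user's request of this kind with $j\in S$ has $j\in S^*$. So user $j$ meets at most $\binom q2+2q-4$ of these colors.

3. *User $k$ forms a run by itself.* Then $k$ determines $S$, and all other members of $S$ are at cyclic distance more than $L$ from $k$. Partition the users into three arcs of lengths $L$, $L$ and $q\le L$. Color the request by the arc containing $k$. This satisfies (10) with three colors.

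We may therefore take
$$\Delta=\frac{(q+2)(q-2)(q-3)}6+\binom q2+2q-1=\frac{q(q+2)(q-1)-(q^2-7q-6)}{6}.$$
The load $2\Delta/(K(q-1))$ is the stated one, and $q^2-7q-6>0$ for $q\ge8$. ∎
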